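\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remar}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{nota}[theo]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\co}{\mathscr{O}}
\newcommand{\cn}{\widetilde{\mathscr{O}}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\un}{\underline{1}}

\title{On the symmetry of values along Gorenstein curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

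\begin{abstract}
A theorem of D.~Pol says that a reduced curve germ is Gorenstein exactly when the values of every fractional ideal and those of its dual are related by Delgado's symmetry. We give a short proof in which no length is computed from a set of values. On any curve with $p$ branches, one side of the symmetry says that a certain fractional ideal contains none of $p$ explicit monomials, and the other side says the same of its bidual. On a curve which is not Gorenstein, a fractional ideal with two generators violates the symmetry. Delgado's theorem is not used, and we recover it as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a reduced complex analytic curve germ with $p$ branches. We write $\co$ for its local ring, $\cn=\bigoplus_{i=1}^p\C\{t_i\}$ for the normalization of $\co$, and $Q$ for their common total ring of fractions. The value of $g=(g_1,\ldots,g_p)\in Q$ is $\val(g)=(\val_1(g),\ldots,\val_p(g))$, where $\val_i(g)\in\Z\cup\{\infty\}$ is the order of $g_i$ in $t_i$. A fractional ideal is a finitely generated $\co$-submodule $I\subset Q$ containing a non zero divisor. Its set of values and its dual are
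$$\val(I)=\{\val(g);\ g\in I\}\cap\Z^p,\qquad I^\vee=\{g\in Q;\ gI\subseteq\co\}.$$
For $v\in\Z^p$, put $t^v=(t_1^{v_1},\ldots,t_p^{v_p})$. The conductor ideal $\cc=\cn^\vee$ is an ideal of $\cn$ containing a non zero divisor, so $\cc=t^\gamma\cn$ for some $\gamma\in\N^p$. This $\gamma$ is also the least $\alpha$, for the product order, such that $\alpha+\N^p\subseteq\val(\co)$ (see Remark~\ref{rem:conductor}).

\medskip

For a single branch, E.~Kunz showed that the Gorenstein property can be read from the values:

\begin{theo}[\cite{kunz}]
Suppose that $p=1$. Then $\co$ is Gorenstein if and only if, for each $v\in\Z$, exactly one of $v$ and $\gamma-v-1$ lies in $\val(\co)$.
\end{theo}

F.~Delgado de la Mata extended this to several branches in \cite[Theorem 2.8]{delgado}. His condition involves the sets
$$\Delta_i(w,I)=\{\alpha\in\val(I);\ \alpha_i=w_i\text{ and }\alpha_j>w_j\text{ for all }j\neq i\},\qquad \Delta(w,I)=\bigcup_{i=1}^p\Delta_i(w,I),$$
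for $w\in\Z^p$ and $I=\co$. In her study of logarithmic residues, D.~Pol obtained the statement for all fractional ideals. With $\un=(1,\ldots,1)$, it reads:

\begin{theo}[{\cite[Theorem 1.2]{pol}}]
\label{main}
The ring $\co$ is Gorenstein if and only if every fractional ideal $I$ and every $v\in\Z^p$ satisfy
\begin{equation}
\label{sym}
v\in\val(I^\vee)\iff\Delta(\gamma-v-\un,I)=\emptyset.
\end{equation}
\end{theo}

We know of two earlier proofs, and both compute lengths of modules from sets of values. In \cite{pol}, the ``if'' part and the implication $\Rightarrow$ of \eqref{sym} are drawn from Delgado's results. The remaining implication is proved by contradiction, by counting dimensions along a lattice path and along its mirror image. P.~Korell, M.~Schulze and L.~Tozzo build a duality theory for good semigroup ideals, and compare it with the duality of fractional ideals by means of a distance function \cite[Lemma 5.2.8, Theorem 5.3.4]{kst}. Their result extends work of M.~D'Anna \cite{danna}, and covers duals with respect to a canonical ideal over a larger class of rings. E.~M.~N.~de Guzm\'an and A.~Hefez deduce from it that the symmetry characterizes canonical ideals \cite[Theorem 2]{gh}.

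\medskip

In section~\ref{sec:proof} we give a direct proof of Theorem~\ref{main}. Consider the fractional ideal $J=t^vI+\cc$ and the $p$ monomials $s_i=(0,\ldots,t_i^{\gamma_i-1},\ldots,0)$. On any curve, the right-hand side of \eqref{sym} says that no $s_i$ lies in $J$, and the left-hand side says that no $s_i$ lies in $J^{\vee\vee}$ (Proposition~\ref{key}). On a Gorenstein curve these two modules are equal. On any other curve, \eqref{sym} fails for an ideal of the form $\co+\C x$. The proof needs neither lattice paths, nor the axioms of good semigroups, nor Delgado's theorem. The only fact about Gorenstein rings that we quote is that they are the Cohen--Macaulay rings of type one.

Several ingredients have appeared before. The equality $J^{\vee\vee}=J$ is classical \cite[Theorem 6.3]{bass}, and we include its standard proof. The fact that $s_i\notin\co$ is a form of \cite[Corollary 1.9]{delgado}, and A.~Campillo, F.~Delgado and K.~Kiyek pair leading coefficients just below the conductor in \cite[\S3]{cdk}. Writing an intersection as the dual of a sum is the basis of a length formula of K.-O.~St\"ohr, used for functional equations of Poincar\'e series (see \cite[Lemma 4.14]{moyano}). We use the same identity to decide whether one element belongs to a module. Finally, the ideal $\co+\C x$ reflects the maximality property by which \cite{kst} defines canonical semigroup ideals.

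\medskip

Section~\ref{sec:related} is not needed for Theorem~\ref{main}. It shows that the same argument yields Delgado's theorem and, for curves, the formula of \cite{kst}.

\section{Symmetry of values and biduality}
\label{sec:proof}

We begin with elementary facts on duals and on the conductor. Theorem~\ref{main} is then proved in subsection~\ref{sub:proof}.

\subsection{Preliminaries on fractional ideals}

The dual of a fractional ideal is again a fractional ideal. For fractional ideals $A,B$ and a non zero divisor $a\in Q$, the definition gives
\begin{equation}
\label{rules}
A\subseteq A^{\vee\vee},\qquad (aA)^\vee=a^{-1}A^\vee,\qquad (A+B)^\vee=A^\vee\cap B^\vee.
\end{equation}
It also shows that $\cc$ is the largest $\cn$-submodule of $Q$ contained in $\co$.

\begin{remar}
\label{rem:zero}
A fractional ideal $I$ contains $a\cc=t^{\val(a)+\gamma}\cn$ for any non zero divisor $a\in I$. So if $h\in I$ and $N$ is large, replacing each vanishing component $h_j$ by $t_j^N$ turns $h$ into a non zero divisor which still lies in $I$.
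\end{remar}

\begin{nota}
Let $s_i\in Q$ have $i$th component $t_i^{\gamma_i-1}$ and all other components zero. For $u\in\cn$, let $u_i(0)\in\C$ be the constant term of $u_i$. It vanishes when $u$ lies in the maximal ideal $\m$ of $\co$.
\end{nota}

\begin{lem}
\label{lem:cond}
We have $\cc^\vee=\cn$. Moreover, for $u\in\cn$ and $1\leqslant i\leqslant p$,
\begin{equation}
\label{test}
us_i\in\co\iff u_i(0)=0.
\end{equation}
\end{lem}

\begin{proof}
For $g\in Q$, the $\cn$-module $g\cc$ lies in $\co$ if and only if it lies in $\cc=t^\gamma\cn$, that is, if and only if $g\in\cn$. Next, $\cc+\C s_i$ is an $\cn$-module strictly larger than $\cc$, so $s_i\notin\co$. Since $us_i\equiv u_i(0)s_i$ modulo $\cc$, we get \eqref{test}.
\end{proof}

By \eqref{test}, each $s_i$ defines a non zero element of $\m^\vee/\co$. Dualizing $0\to\m\to\co\to\C\to0$ identifies this space with $\mathrm{Ext}^1_\co(\C,\co)$, whose dimension is the type of the one-dimensional Cohen--Macaulay ring $\co$. Thus (see \cite[Theorem 3.2.10]{bh}):
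\begin{equation}
\label{type}
\co\text{ is Gorenstein}\iff\dim_\C\m^\vee/\co=1.
\end{equation}

\begin{lem}[\cite{bass}]
\label{lem:bidual}
If $\co$ is Gorenstein, then $J^{\vee\vee}=J$ for every fractional ideal $J$.
\end{lem}

\begin{proof}
Let $A\subseteq B$ be fractional ideals with $\dim_\C B/A\leqslant1$, so that $B=A+\C b$ with $\m b\subseteq A$. The map $A^\vee\to\m^\vee/\co$, $g\mapsto gb$, has kernel $B^\vee$. Hence $\dim_\C A^\vee/B^\vee\leqslant1$ and, repeating the argument, $\dim_\C B^{\vee\vee}/A^{\vee\vee}\leqslant1$. Therefore $A^{\vee\vee}=A$ implies $B^{\vee\vee}=B$. Now take a non zero divisor $a\in J$. The ideal $a\co$ is its own bidual and $J/a\co$ has finite length, so we conclude by induction along a composition series.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\label{sub:proof}

We first rewrite both sides of \eqref{sym}, without assuming that $\co$ is Gorenstein.

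\begin{prop}
\label{key}
Let $I$ be a fractional ideal, let $v\in\Z^p$, and put $J=t^vI+\cc$. Then:
\begin{itemize}
\item[(a)] $\Delta(\gamma-v-\un,I)=\emptyset$ if and only if $J$ contains none of $s_1,\ldots,s_p$;
\item[(b)] $v\in\val(I^\vee)$ if and only if $J^{\vee\vee}$ contains none of $s_1,\ldots,s_p$.
\end{itemize}
\end{prop}

\begin{proof}
Replacing $I$ by $t^vI$ translates $\val(I)$ by $v$ and $\val(I^\vee)$ by $-v$. We may therefore suppose that $v=0$ and $J=I+\cc$.

(a) An element $h\in Q$ satisfies $\val_i(h)=\gamma_i-1$ and $\val_j(h)\geqslant\gamma_j$ for all $j\neq i$ exactly when $h\in\C^*s_i+\cc$. By Remark~\ref{rem:zero}, $\Delta_i(\gamma-\un,I)$ is thus non empty if and only if $I$ meets $\C^*s_i+\cc$, that is, if and only if $s_i\in J$.

(b) By \eqref{rules} and Lemma~\ref{lem:cond}, $J^\vee=I^\vee\cap\cn$. By \eqref{test}, the condition $s_i\notin J^{\vee\vee}$ then means that the linear form $u\mapsto u_i(0)$ is not identically zero on $I^\vee\cap\cn$. A complex vector space is not a finite union of proper subspaces. So this condition holds for all $i$ if and only if some $u\in I^\vee\cap\cn$ has $u_i(0)\neq0$ for all $i$, that is, if and only if $0\in\val(I^\vee)$.
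\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Suppose that $\co$ is not Gorenstein. By \eqref{type}, the non zero space $\m^\vee/\co$ has dimension at least $2$. Choose $x\in\m^\vee$ whose class lies on none of the lines spanned by the classes of $s_1,\ldots,s_p$, and put
$$I=\co+\co x=\co+\C x.$$
This fractional ideal contains $\cc$ and none of the $s_i$, so $\Delta(\gamma-\un,I)=\emptyset$ by (a). But $I^\vee=\{g\in\co;\ gx\in\co\}=\m$, so $0\notin\val(I^\vee)$. Hence \eqref{sym} fails for $v=0$.

Suppose that $\co$ is Gorenstein. For any $I$ and $v$ we have $J^{\vee\vee}=J$ by Lemma~\ref{lem:bidual}, so (a) and (b) give \eqref{sym}.
\end{proof}

\begin{ex}
Let $D$ be the union of the three coordinate axes of $\C^3$. Then $\gamma=\un$, $\cc=\m$, and $s_1,s_2,s_3$ are the primitive idempotents of $\cn=\m^\vee$. The choice $x=(0,1,2)$ gives
$$I=\{h\in\cn;\ h_1(0)-2h_2(0)+h_3(0)=0\}.$$
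This ideal contains no $s_i$, whereas $I^{\vee\vee}=\cn$ contains all three.
\end{ex}

\begin{remar}
\label{rem:conductor}
Part (a) also shows that the two descriptions of $\gamma$ in the introduction agree. Indeed, $\gamma+\N^p=\val(\cc)\subseteq\val(\co)$. If $\alpha+\N^p\subseteq\val(\co)$ and $\alpha_i<\gamma_i$ for some $i$, then $\Delta_i(\gamma-\un,\co)\neq\emptyset$. This is excluded by (a), since $\co$ contains $\cc$ and none of $s_1,\ldots,s_p$.
\end{remar}

\section{On related symmetry statements}
\label{sec:related}

The results of this section are known. We explain how they follow from the proof above.

\subsection{Delgado's theorem}

To detect the Gorenstein property, it is enough to test \eqref{sym} on the ring itself.

\begin{cor}[{\cite[Theorem 2.8]{delgado}}]
The ring $\co$ is Gorenstein if and only if \eqref{sym} holds for $I=\co$ and all $v\in\Z^p$.
\end{cor}

\begin{proof}
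Necessity is part of Theorem~\ref{main}. Suppose that \eqref{sym} holds for $\co$ but that $\co$ is not Gorenstein. Take $x\notin\co$ as in subsection~\ref{sub:proof}, so that $\Delta(\gamma-\un,\co+\C x)=\emptyset$.

Among the $v\leqslant\gamma$ such that $x+\co$ meets $t^v\cn$, choose one with the largest sum of coordinates, and let $h$ lie in the intersection. By maximality, $\val_j(h)=v_j$ whenever $v_j<\gamma_j$. Replacing the other components $h_j$ by $t_j^{\gamma_j}$ changes $h$ by an element of $\cc$, so we may suppose that $\val(h)=v$. Since $h\co\subseteq\co+\C x$, we have
$$v+\Delta(\gamma-v-\un,\co)\subseteq\Delta(\gamma-\un,\co+\C x)=\emptyset.$$
By hypothesis there is then $r\in\co^\vee=\co$ with $\val(r)=v$. As $h\notin\cc$, some index $i$ has $v_i<\gamma_i$. For a suitable $c\in\C$, the element $h-cr$ of $(x+\co)\cap t^v\cn$ satisfies $\val_i(h-cr)>v_i$. This contradicts the choice of $v$.
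\end{proof}

\subsection{Duality with respect to a canonical ideal}

For fractional ideals $K$ and $I$, write $K:I=\{g\in Q;\ gI\subseteq K\}$. One calls $K$ canonical if $K:(K:J)=J$ for all fractional ideals $J$. We also put
$$\Lambda_i(v,I)=\{\alpha\in\val(I);\ \alpha\geqslant v\text{ and }\alpha_i=v_i\}.$$

\begin{prop}[{\cite{kst}, \cite[Theorems 2 and 5]{gh}}]
Let $K$ be a canonical ideal, and define $\kappa\in\Z^p$ by $K:\cn=t^\kappa\cn$. For every fractional ideal $I$, every $v\in\Z^p$ and every index $i$,
\begin{align*}
v\in\val(K:I)&\iff\Delta(\kappa-v-\un,I)=\emptyset,\\
\Lambda_i(v,K:I)\neq\emptyset&\iff\Delta_i(\kappa-v-\un,I)=\emptyset.
\end{align*}
\end{prop}

\begin{proof}
The operation $A\mapsto K:A$ obeys the rules \eqref{rules}, and $t^\kappa\cn$ is the largest $\cn$-submodule of $Q$ contained in $K$. Hence Lemma~\ref{lem:cond} and Proposition~\ref{key} hold, with the same proofs, when $\co$, $\gamma$, $\cc$ and $A^\vee$ are replaced by $K$, $\kappa$, $t^\kappa\cn$ and $K:A$. Here $J=t^vI+t^\kappa\cn$, and $s_i$ is formed with $\kappa_i$ in place of $\gamma_i$. Since $K:(K:J)=J$, the first equivalence follows.

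For the second, fix $i$. The proof of (a) shows that $\Delta_i(\kappa-v-\un,I)=\emptyset$ if and only if $s_i\notin J$. The first two sentences of the proof of (b), with Remark~\ref{rem:zero} applied to $K:I$, show that $\Lambda_i(v,K:I)\neq\emptyset$ if and only if $s_i\notin K:(K:J)$.
\end{proof}

For a Gorenstein curve and $K=\co$, the second equivalence is the one from which the functional equation of the Poincar\'e series is derived in \cite[\S2.3]{pol}.

\begin{thebibliography}{DdlM88}

\bibitem[Bas63]{bass}
H.~Bass, \emph{On the ubiquity of Gorenstein rings}, Math. Z. \textbf{82} (1963), 8--28.

\bibitem[BH98]{bh}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1998.

\bibitem[CDK94]{cdk}
A.~Campillo, F.~Delgado and K.~Kiyek, \emph{Gorenstein property and symmetry for one-dimensional local Cohen--Macaulay rings}, Manuscripta Math. \textbf{83} (1994), 405--423.

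\bibitem[D'A97]{danna}
M.~D'Anna, \emph{The canonical module of a one-dimensional reduced local ring}, Comm. Algebra \textbf{25} (1997), 2939--2965.

\bibitem[DdlM88]{delgado}
F.~Delgado de la Mata, \emph{Gorenstein curves and symmetry of the semigroup of values}, Manuscripta Math. \textbf{61} (1988), 285--296.

\bibitem[dGH19]{gh}
E.~M.~N.~de Guzm\'an and A.~Hefez, \emph{On value sets of fractional ideals}, arXiv:1912.02112 (2019).

\bibitem[KST19]{kst}
P.~Korell, M.~Schulze and L.~Tozzo, \emph{Duality on value semigroups}, J. Commut. Algebra \textbf{11} (2019), 81--129. Statements are numbered as in arXiv:1510.04072.

\bibitem[Kun70]{kunz}
E.~Kunz, \emph{The value-semigroup of a one-dimensional Gorenstein ring}, Proc. Amer. Math. Soc. \textbf{25} (1970), 748--751.

\bibitem[MF11]{moyano}
J.~J.~Moyano-Fern\'andez, \emph{Fractional ideals and integration with respect to the generalised Euler characteristic}, arXiv:1106.6079 (2011).

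\bibitem[Pol18]{pol}
D.~Pol, \emph{On the values of logarithmic residues along curves}, Ann. Inst. Fourier \textbf{68} (2018), 725--766; arXiv:1410.2126.

\end{thebibliography}

\end{document}
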